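\documentclass[11pt]{amsart}

\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}
\title[Fixed point sets in sporadic geometries]{On fixed point sets of noncentral involutions in six sporadic geometries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of a theorem of Maginnis and Onofrei, conjectured by Grizzard. It identifies the fixed point set of a noncentral involution on the $2$-local geometry of $M_{12}$, $J_2$, $HS$, $Co_3$, $Ru$ or $Suz$ with the geometry of the component of its centralizer, up to equivariant homotopy. We find the smaller geometry inside the fixed point set and reach it by deleting vertices whose links are trees. No comparison with a subgroup complex is needed.
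\end{abstract}

\maketitle

\section{Introduction}
This paper concerns the standard $2$-local geometries of six sporadic simple groups, and the subcomplex fixed by an involution which is not $2$-central. By a theorem of Robinson \cite{rob88}, fixed point sets control the nonprojective summands of the reduced Lefschetz module. Grizzard \cite{gri} conjectured, on the evidence of Euler characteristics, that each of these six subcomplexes has the homotopy type of the geometry of the component of the centralizer. Maginnis and Onofrei proved this in equivariant form \cite[Theorem 2.1]{mo08}. Our purpose is to give a simpler proof of their theorem.

The argument in \cite{mo08} begins by replacing the geometry of $G$ with its Benson complex, formed from all elementary abelian subgroups whose involutions are $2$-central. This replacement carries most of the weight. It consists of six homotopy equivalences, established one group at a time by Benson and Smith \cite[Chapter 8]{bs}. The argument also uses fusion results of Aschbacher and Yoshiara, and it returns from the Benson complex to a building by a theorem of Quillen \cite[Theorem 3.1]{qu78}. A later and more general theorem \cite{mo11} treats the complex of centric radical subgroups, and it too needs a comparison theorem before it applies to the geometries.

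We use none of these results, and we do not classify the elementary abelian subgroups of $G$. Our input is the description of the geometries, some data from the Atlas \cite{Atlas}, and familiar properties of the components. A parity count shows that the involution centralizes a line of the geometry. The conjugates of this line locate the geometry of the component inside the fixed point set. Everything else is removed by one operation, the deletion of vertices whose links are trees. The result is an explicit equivariant deformation retraction.

Several ingredients are borrowed. Intersecting a fixed vertex with the centralizer is the idea of \cite[Lemma 2.6]{mo08}. Deleting vertices with contractible links is a technique of Ryba, Smith and Yoshiara \cite[Lemma 2.1]{rsy}. The parity count is a form of Thompson's transfer argument \cite{th68}. Lemma \ref{points} is a version of \cite[Lemma 2.3]{mo08}, Lemma \ref{polygon} is a standard property of buildings, and the subgroups of $M_{12}$ in Lemma \ref{mathieu} are well known; see for instance \cite{amm}. All of these are proved here in the form in which they are used.

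\smallskip
In Section 2 we state the theorem and make the reductions common to the six groups. In Section 3 we finish the retraction by a short argument inside each component.

\smallskip
Group structures are written as in the Atlas. An involution is {\it $2$-central} if it centralizes a Sylow $2$-subgroup, and {\it noncentral} otherwise. An elementary abelian $2$-subgroup is {\it pure} if all its involutions are $2$-central. A single vertex counts as a tree, and a {\it star} is a tree with one vertex adjacent to all the others.

\section{Six geometries and their noncentral involutions}

\subsection{The geometries}
The smallest case shows what is to be expected. The geometry of $M_{12}$ is a graph whose vertices are $495$ involutions and $495$ four-groups. A noncentral involution has centralizer $2\times S_5$. Its fixed subgraph turns out to consist of five trees, one around each Sylow $2$-subgroup of $A_5$, and so it contracts onto the building of $A_5\simeq L_2(4)$.

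\begin{thm}\label{main}
Let $G$ be one of $M_{12}$, $J_2$, $HS$, $Co_3$, $Ru$, $Suz$, with standard $2$-local geometry $\Delta$. Let $t\in G$ be a noncentral involution, let $H$ be the component of $C=C_G(t)$, and let $\Gamma$ be the standard geometry for $H$. Then $\Delta^t$ has a $C$-equivariant strong deformation retraction onto a copy of $\Gamma$ or of its barycentric subdivision. In particular, $\Delta^t$ and $\Gamma$ are $C$-homotopy equivalent.
\end{thm}

As in \cite{mo08}, the standard geometry of a sporadic group is the one in \cite{bs}. For $H=L_2(4)$, $Sz(8)$, $A_6\simeq Sp_4(2)'$ or $L_3(4)$ it is the Tits building.

The vertices of $\Delta$ are pure subgroups, and they form two or three conjugacy classes. The {\it points} are the pure subgroups of order $2$, which we identify with the $2$-central involutions. The second class consists of {\it lines} $2^2$ or of {\it planes} $2^3$. The members of the third class will be called {\it spaces}; they have order $2^6$ in $Ru$ and $2^4$ otherwise. Conjugate vertices are never adjacent, so $\Delta^t$ is the full subcomplex on the vertices normalized by $t$. The {\it trace} of such a vertex $X$ is $C_X(t)=X\cap C$. It has order at least $4$ if $X$ is a plane or a space.

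\begin{center}
{\small
\begin{tabular}{|c|l|l|l|}
\hline
$G$ & point & line or plane & space\\
\hline\hline
$M_{12}$ & $2^{1+4}_+:S_3$ & line, $4^2:D_{12}$ & \\
$J_2$ & $2^{1+4}_-:A_5$ & line, $2^{2+4}:(3\times S_3)$ & \\
$Suz$ & $2^{1+6}_-.U_4(2)$ & line, $2^{2+8}:(A_5\times S_3)$ & $2^{4+6}:3A_6$\\
$Co_3$ & $2.Sp_6(2)$ & line, $2^{2+6}.3.(S_3\times S_3)$ & $2^4.L_4(2)$\\
$HS$ & $4.2^4:S_5$ & plane, $4^3:L_3(2)$ & $2^4.Sp_4(2)$\\
$Ru$ & $2.2^{4+6}:S_5$ & plane, $2^{3+8}:L_3(2)$ & $2^6.G_2(2)$\\
\hline
\end{tabular}}

\vspace*{.3cm}
{\it Table 2.1: Vertex stabilizers}
\end{center}

The stabilizers of points, lines and planes in Table 2.1 have odd index. We need the following parts of the description of $\Delta$. See \cite[Chapter 8]{bs}; the diagrams for $Suz$ and $Ru$ are also given in \cite{gri}, and the residues for $Co_3$ in \cite[Section 3]{mo07}.

\begin{itemize}
\item[(G1)] For $M_{12}$, $J_2$, $Suz$ and $Co_3$, the simplices are the chains of vertices under inclusion. In $M_{12}$ each point lies on three lines.
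\item[(G2)] In $Suz$ a line lies in five spaces, on which its stabilizer induces $A_5$. The stabilizer of a space $X$ induces $A_6\leq Sp_4(2)$ on $X$, and the link of $X$ is the building of $Sp_4(2)$.
\item[(G3)] In $Co_3$ a line lies in three spaces. The stabilizer of a space $X$ induces $L_4(2)$ on $X$ with kernel $X$, and all four-groups in $X$ are lines. The link of a point is the graph of isotropic lines and planes for $Sp_6(2)$, so two spaces share at most one line.
\item[(G4)] In $HS$ and $Ru$ a point is adjacent to the planes containing it. There are five of these, and the stabilizer of the point induces $S_5$ on them. The centralizer of a plane is a $2$-group. The link of a space $X$ is the building of $N_G(X)/X\simeq Sp_4(2)$ or $G_2(2)$.
\end{itemize}

In $HS$ and $Ru$ we give the name {\it line} to the four-groups contained in planes, although they are not vertices. {\it Each such line lies in only one plane.} Indeed, let $E$ and $E'$ be distinct planes through a point $z$. By (G4), some element of order $3$ normalizes $\langle z\rangle$, $E$ and $E'$. It acts nontrivially on $E$, hence irreducibly on $E/\langle z\rangle$, and so $E\cap E'=\langle z\rangle$.

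\subsection{Points and lines in the centralizer}
Put $V=O_2(C)$, the first factor of $C$ in Table 2.2. It centralizes $H$. Fix a Sylow $2$-subgroup $T$ of $C$.

\begin{center}
\begin{tabular}{|c|c|c|c|}
\hline
$G$ & $C$ & $H$ & $r$\\
\hline\hline
$M_{12}$ & $2\times S_5$ & $A_5$ & $3$\\
$J_2$ & $2^2\times A_5$ & $A_5$ & $3$\\
$Ru$ & $2^2\times Sz(8)$ & $Sz(8)$ & $7$\\
$HS$ & $2\times Aut(A_6)$ & $A_6$ & $5$\\
$Suz$ & $(2^2\times L_3(4)):2$ & $L_3(4)$ & $3$\\
$Co_3$ & $2\times M_{12}$ & $M_{12}$ & $5$\\
\hline
\end{tabular}

\vspace*{.3cm}
{\it Table 2.2: The centralizer, its component, and an auxiliary prime}
\end{center}

For $Suz$, the quotient $C/V$ is the extension of $L_3(4)$ by a graph-field automorphism. Besides Table 2.2, we take two facts from the character tables and power maps in \cite{Atlas}.

\begin{itemize}
\item[(A1)] $G$ has two classes of involutions, and the product of two distinct commuting points is a point.
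\item[(A2)] No element of order $r$ commutes with involutions from both classes.
\end{itemize}

\begin{lem}\label{points}
The points lying in $C$ have distinct nontrivial images in $C/V$. If $G=HS$, these images lie in $S_6\leq Aut(A_6)$. Otherwise the points in $C$ are exactly the $2$-central involutions of $H$.
\end{lem}

\begin{proof}
The number of points is odd, so $C$ contains one. Let $z$ be any point in $C$. By (A2), $z$ centralizes no element of order $r$ in $H$. Since $H\cap V=1$, neither does its image in $C/V$. This excludes the identity. It also excludes the transpositions of $S_5$, the involutions of $Aut(A_6)$ outside $S_6$ (which centralize $D_{10}$), the outer involutions of $L_3(4):2$ (which centralize $3^2:Q_8$), and the noncentral involutions of $M_{12}$ (which centralize $S_5$). So the image lies in $S_6$ if $G=HS$. In the other cases $z=va$, with $v\in V$ and $a$ a $2$-central involution of $H$.

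In every case $z$ centralizes $V$. A second point $z'\in zV$ would therefore commute with $z$, and by (A1) $zz'$ would be a point in $V$, which we have excluded.

Finally let $G\neq HS$, and choose $h\in H$ such that $a^h\neq a$ commutes with $a$. By (A1), $zz^h=aa^h$ is a point in $H$. By the first paragraph it is $2$-central in $H$. Thus all $2$-central involutions of $H$, being conjugate, are points. By the second paragraph there are no other points in $C$.
\end{proof}

\begin{lem}\label{line}
Some line $L\leq C$ is normalized by $T$.
\end{lem}

\begin{proof}
Let $n$ be the number of lines, which is odd, and let $m$ be the number of lines in $C$. The group $G$ permutes the $6n$ ordered bases of lines, and $t$ fixes $6m$ of them. So $t$ acts as a product of $3(n-m)$ transpositions. As $G$ is simple, this permutation is even. Hence $m$ is odd, and $T$ normalizes one of these $m$ lines.
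\end{proof}

\subsection{Pruning}
The next lemma is the only homotopy argument in the paper. When we apply it, we say that the vertices in $\mathcal{X}$ are {\it pruned}. In each application $\mathcal{X}$ consists of conjugate vertices of $\Delta$, so these are pairwise nonadjacent.

\begin{lem}\label{prune}
Let $C$ act on a finite simplicial complex $K$. Let $\mathcal{X}$ be an invariant set of pairwise nonadjacent vertices whose links are trees. Then the simplices with no vertex in $\mathcal{X}$ form an equivariant strong deformation retract of $K$.
\end{lem}

\begin{proof}
Let $X\in\mathcal{X}$. If its link has more than one edge, then each edge from $X$ to a leaf of the link lies in a single triangle. Collapse all these triangles across these edges. The new link is a smaller tree. Repeat until the link is a vertex or an edge, and then slide $X$ to that vertex or to the midpoint of that edge. No choices have been made, and the open stars of the members of $\mathcal{X}$ are disjoint. So these deformations combine to give an equivariant one.
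\end{proof}

\begin{lem}\label{polygon}
An involution of $Sp_4(2)$ or $G_2(2)$ has a tree as its fixed subgraph in the building.
\end{lem}

\begin{proof}
The involution lies in a Sylow $2$-subgroup, which is the stabilizer of an edge $e$. This subgroup acts regularly on the edges opposite to $e$, so the involution fixes none of them. The remaining edges form an invariant spanning tree, and the nonempty fixed subgraph of an automorphism of a tree is a tree.
\end{proof}

\begin{prop}\label{reduce}
The complex $\Delta^t$ can be pruned to the full subcomplex $\Delta_0$ on the following vertices:
\begin{itemize}
\item[a)] for $M_{12}$, $J_2$ and $Suz$, the vertices contained in $C$;
\item[b)] for $HS$ and $Ru$, the points in $C$ and the planes fixed by $t$;
\item[c)] for $Co_3$, the points and lines in $C$ and the spaces fixed by $t$.
\end{itemize}
\end{prop}

\begin{proof}
In $HS$ and $Ru$, $t$ acts nontrivially on the link of every fixed space $X$, because $t\notin X$. In $Suz$ the same holds for every fixed space not contained in $C$. By Lemma \ref{polygon} all these spaces can be pruned. In the four geometries of (G1), a fixed line not contained in $C$ has exactly one fixed point. Its link is a star centered at that point, so these lines can be pruned too.
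\end{proof}

\section{Retraction onto the geometry of the component}

\subsection{Components of Lie type}

\begin{prop}\label{lie}
If $G\neq Co_3$, then $\Delta_0$ can be pruned to the building of $H$ or to its barycentric subdivision.
\end{prop}

\begin{proof}
Throughout, $L$ is the line given by Lemma \ref{line}, and the points in $C$ are given by Lemma \ref{points}.

\smallskip
$\mathbf{M_{12}}$ and $\mathbf{J_2}$\\
The four-groups of $H=A_5$ are its five Sylow $2$-subgroups. They are conjugate to $L$, so they are lines. Each point in $C$ lies in exactly one of them. Pruning the points leaves the building of $L_2(4)$.

\smallskip
$\mathbf{Ru}$\\
The involutions of $H=Sz(8)$ are partitioned by the centers $U\simeq 2^3$ of the $65$ Sylow $2$-subgroups, and commuting involutions lie in the same $U$. All four-groups of $H$ are conjugate to $L$, so they are lines.

Let $z\in U$ be a point. The trace of a fixed plane through $z$ contains one of the three lines of $U$ through $z$. So $t$ fixes at most three of the five planes through $z$. The same holds for every involution of $V$, since each is noncentral with centralizer $C$. Thus the four-group $V$ acts faithfully on these five planes, and so it fixes at most one of them. But $V$ fixes the plane containing any line of $U$. Hence the three lines of $U$ through $z$ lie in a single plane, which must be $U$.

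It follows that $U$ is the only fixed plane through $z$. Pruning the points leaves the $65$ groups $U$, which form the building of $Sz(8)$.

\smallskip
$\mathbf{HS}$\\
We identify the points and pure subgroups in $C$ with their images in $S_6$, on which $C$ acts as $Aut(A_6)$. Number the letters so that the image of $T$ meets $S_6$ in the group $D_8\times 2$ whose two maximal elementary abelian subgroups are
$$B=\langle (12),(34),(56)\rangle \quad\text{and}\quad B'=\langle (12)(34),(13)(24),(56)\rangle .$$
Since $T$ interchanges $B$ and $B'$, every pure subgroup of $C$ normalized by $T$ lies in $B\cap B'=\langle (12)(34),(56)\rangle$. This applies both to $L$ and to the trace of the plane containing $L$, so both equal $B\cap B'$. Thus each of the $45$ conjugates of $L$ under $C$ is the trace of a fixed plane.

Suppose that $E$ is any other fixed plane. Its trace $A$ contains no $C$-conjugate of $L$, and after conjugation we may assume $A\leq B$. Then $A$ is $B\cap A_6$ or a conjugate of $\langle (12),(34)\rangle$. In the first case, an element $x\in H$ of order $3$ acts nontrivially on the line $A$, and so normalizes $E$. Then $tx$ induces an automorphism of order $6$ on $E$, whereas $L_3(2)$ has no element of order $6$. In the second case, the six groups $\langle (12),(ij)\rangle$ with $3\leq i<j\leq 6$ are the traces of six different planes through one point. This contradicts (G4).

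So $\Delta_0$ has $45$ planes, each joined to three points of the form $(12)(34)$, $(56)$ and $(12)(34)(56)$. The double transpositions are leaves, and we prune them. What remains is the barycentric subdivision of the graph joining each triple transposition to its three factors. That graph is the building of $Sp_4(2)$.

\smallskip
$\mathbf{Suz}$\\
The involutions of $H=L_3(4)$ are the elations of the projective plane over $\mathbb{F}_4$, and two of them commute exactly when they have the same center or the same axis. So there are $42$ maximal elementary abelian $2$-subgroups, of order $16$ and of two kinds: the elations with a given center, and those with a given axis. Each involution lies in exactly one group of each kind, and these two meet in a root group of order $4$. The $42$ groups and the $105$ root groups, ordered by inclusion, form the barycentric subdivision of the building.

Some $g\in T$ interchanges the two kinds, so $L$ lies in a group of each kind and is a root group. Choose $x\in H$ of order $3$ acting nontrivially on $L$. By (G2), $tx$ permutes the five spaces containing $L$ as an element of $A_5$ of order at most $3$. It therefore normalizes one of them, say $X$. On $X$ it induces an element of $A_6$ of order divisible by $3$. As $A_6$ has no element of order $6$, $t$ centralizes $X$. Thus $X$ and $X^g$ are the two groups of order $16$ in $H$ which contain $L$. By conjugation in $H$, all root groups are lines, and the spaces of $\Delta_0$ are exactly the $42$ groups.

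A line of $\Delta_0$ which is not a root group lies in just one space of $\Delta_0$, so its link is a star. Prune these lines. The link of a point now consists of its root group joined to two spaces. Pruning the points leaves the subdivided building.
\end{proof}

\subsection{The component $M_{12}$}
Now let $G=Co_3$, so that $H=M_{12}$. By Lemma \ref{points}, the pure subgroups of $G$ lying in $C$ are the pure subgroups of $H$. The lines of the geometry $\Gamma$ of $H$ will be called {\it $\Gamma$-lines}.

We use the sharply $5$-transitive action of $H$ on twelve letters. A $2$-central involution fixes exactly four letters, and the pointwise stabilizer of four letters is $Q_8$. The setwise stabilizer of two letters is $Aut(A_6)$. Their pointwise stabilizer is $M_{10}$, whose involutions all lie in $A_6$.

\begin{lem}\label{mathieu}
{\rm (a)} If a pure four-group $A\leq H$ is not a $\Gamma$-line, then $|C_H(A)|=8$ and no Sylow $2$-subgroup of $H$ normalizes $A$.

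{\rm (b)} A pure subgroup $W\leq H$ of order greater than $4$ has order $8$. The $\Gamma$-lines in $W$ are the three four-groups through one of its points.
\end{lem}

\begin{proof}
(a) Suppose that a pure four-group $A$ fixes a letter. It fixes an even number of letters, and fewer than four, so exactly two. Then $A\leq A_6$ and $N_H(A)\leq Aut(A_6)$. This gives both conclusions, since a four-group of $A_6$ has centralizer of order $8$ in $Aut(A_6)$, and $Aut(A_6)$ has even index in $H$. In particular, $\Gamma$-lines fix no letter.

It remains to prove the converse of this last statement. Fix a point $z$ and a letter $\alpha$ moved by $z$. If a pure four-group containing $z$ fixes no letter, then the fixed sets of its three involutions partition the twelve letters. One of these involutions fixes $\alpha$, and it induces a double transposition on the four letters fixed by $z$. By sharp $5$-transitivity, it is determined by that double transposition. So there are at most three such four-groups, and they must be the three $\Gamma$-lines through $z$.

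(b) Let $|W|=8$. Then $W$ has $(12+7\cdot 4)/8=5$ orbits on the letters. It fixes no letter, for otherwise it would fix two and lie in $A_6$. So the orbit lengths are $2,2,2,2,4$. The stabilizer of a letter in the long orbit is a group $\langle y\rangle$ of order $2$, and $y$ fixes only the letters of that orbit. Hence the three four-groups through $y$ fix no letter, and they are $\Gamma$-lines. The stabilizers of letters in the four short orbits are four-groups not containing $y$. They are distinct, since each fixes only two letters. So they are the other four four-groups in $W$, and they are not $\Gamma$-lines. By (a), $W$ lies in no larger pure subgroup.
\end{proof}

\begin{prop}\label{conway}
If $G=Co_3$, then $\Delta_0$ can be pruned to $\Gamma$.
\end{prop}

\begin{proof}
By Lemmas \ref{line} and \ref{mathieu}(a), $L$ is a $\Gamma$-line. So all $\Gamma$-lines are lines of $\Delta$, and $\Gamma$ is a subcomplex of $\Delta_0$.

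Let $A$ be a line of $\Delta_0$ which is not a $\Gamma$-line. Of the three spaces containing $A$, at least one is fixed by $t$. Let $X$ be such a space, and suppose that its trace is $A$. Then $[X,t]=A$, so the involutions in the coset $tX$ are the four elements of $tA$, and they are conjugate under $X$. It follows that $N_C(X)$ maps onto the centralizer of $tX$ in $N_G(X)/X\simeq L_4(2)$, with kernel $A$. As $tX$ is not a transvection, this centralizer has order $96$. Thus $N_C(X)$ has order $2^7\cdot 3$ and contains a Sylow $2$-subgroup of $C$. This subgroup normalizes $A$, contrary to Lemma \ref{mathieu}(a).

So the trace of $X$ is larger than $A$, and it equals the group $C_H(A)$ of order $8$. By (G3), $X$ is then the only fixed space containing $A$. The link of $A$ is therefore a star, and we prune all such lines.

The link of a fixed space is now the graph of points and $\Gamma$-lines in its trace. A trace of order $4$ is a line, and we have just seen that it must be a $\Gamma$-line. A larger trace is the union of its three $\Gamma$-lines, which have a common point, by Lemma \ref{mathieu}(b). In both cases the link is a tree. Pruning the spaces leaves $\Gamma$.
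\end{proof}

It remains to collect the steps.

\begin{proof}[Proof of Theorem \ref{main}]
Proposition \ref{reduce} prunes $\Delta^t$ to $\Delta_0$. Propositions \ref{lie} and \ref{conway} prune $\Delta_0$ to $\Gamma$, subdivided when $G$ is $HS$ or $Suz$. Every set of pruned vertices is $C$-invariant, so by Lemma \ref{prune} each step is a $C$-equivariant strong deformation retraction. On the final subcomplex $C$ acts by conjugation, which is its natural action on $\Gamma$.
\end{proof}

\begin{rem}
For $HS$ and $Ru$, the complex $\Delta_0$ is the fixed point set of $t$ on the graph of points and planes. So the theorem also holds with this graph in place of $\Delta$, although the two are not homotopy equivalent. For $HS$, their reduced Euler characteristics are $-18976$ and $42624$; the second value is the one recorded in \cite{gri}.
\end{rem}

\end{document}
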